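\documentclass[11pt,reqno]{amsart}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\widehat{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\restate}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.} \textit{#2}\par\medskip}

\def\thmExists{Let $r\ge2$, $k\ge3$, and let $\F$ be a pattern of $K_k$ with at most $r$ classes. For every $n$, some $(r,\F)$-extremal graph on $n$ vertices is complete multipartite.}
\def\thmEvery{Let $r\ge2$, $k\ge3$, and let $\F$ be a pattern of $K_k$ with at least two and at most $r$ classes. Suppose that $\F\ne Q_3$ and that $(r,\F)\neq(2,Q_4)$. Then all $(r,\F)$-extremal graphs are complete multipartite.}
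\def\thmMain{Let $k\ge3$, and let $\F$ be a pattern of $K_k$ with two classes such that the graph $J$ formed by one of them satisfies $R(J,J)\le k$. For all sufficiently large $n$, the Tur\'an graph $T_{k-1}(n)$ is the only $(3,\F)$-extremal graph on $n$ vertices.}

\begin{document}

\title{Edge-colorings avoiding a prescribed pattern of a clique, without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a partition $\F$ of the edge set of $K_k$, which $n$-vertex graphs have the most $r$-edge-colorings in which no $K_k$ is colored according to $\F$? Benevides, Hoppen and Sampaio proved that, for $r=3$ and large $n$, the answer is the Tur\'an graph whenever $\F$ has two classes and one of them has Ramsey number at most $k$. Their proof uses the Regularity Lemma and the stability method. We give a short proof that needs only Tur\'an's theorem and basic properties of entropy. It rests on one asymptotic inequality that bounds the number of colorings and the number of edges together; the exact result follows by cloning a vertex. We also shorten the proofs of their two structural theorems: some extremal graph is complete multipartite and, for non-monochromatic patterns with two possible exceptions, all of them are.
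\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{turan} says that the maximum number $\ex(n,K_k)$ of edges in a $K_k$-free graph on $n$ vertices is attained only by the balanced complete $(k-1)$-partite graph $T_{k-1}(n)$. Erd\H{o}s and Rothschild~\cite{erdos} asked instead for the $n$-vertex graphs with the most $r$-edge-colorings that contain no monochromatic $K_k$. For $r\in\{2,3\}$ and large $n$ the answer is again $T_{k-1}(n)$, as shown by Yuster~\cite{yuster} for $r=2$ and $k=3$, and by Alon, Balogh, Keevash and Sudakov~\cite{ABKS} in general.

We are concerned with the version in which another color pattern is forbidden; see Balogh~\cite{balogh} and Hoppen and Lefmann~\cite{HL} for its origins. A \emph{pattern} $\F$ of $K_k$ is a partition of $E(K_k)$ into nonempty classes. An edge-colored $K_k$ is a \emph{copy of $\F$} if its partition into color classes is isomorphic to $\F$, and an $r$-edge-coloring of a graph is \emph{good} if it contains no copy of $\F$. We write $c(G)=c_{r,\F}(G)$ for the number of good colorings of $G$, and $c(n)$ for the maximum of $c(G)$ over $n$-vertex graphs. A graph attaining this maximum is \emph{$(r,\F)$-extremal}, or just \emph{extremal}. All colorings of $T_{k-1}(n)$ are good, so
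\begin{equation}\label{eq:trivial}
c(n)\ge r^{\ex(n,K_k)}.
\end{equation}

Benevides, Hoppen and Sampaio~\cite{BHS} proved the three theorems below, and our purpose is to give simpler proofs of them. The first two hold for any number of colors and vertices.

\begin{theorem}\label{thm:exists}
\thmExists
\end{theorem}

Pikhurko, Staden and Yilma~\cite{PSY} independently obtained a similar statement for monochromatic cliques. For the next result, let $Q_k$ be the pattern of $K_k$ with two classes, one of which is a star with $k-2$ edges. The patterns $Q_3$ and $Q_4$ are called $T_0$ and $P_2$ in~\cite{BHS}.

\begin{theorem}\label{thm:every}
\thmEvery
\end{theorem}

The main theorem identifies the extremal graph for three colors. As usual, $R(J,J)$ is the least $\ell$ such that every $2$-edge-coloring of $K_\ell$ contains a monochromatic copy of $J$.

\begin{theorem}\label{thm:main}
\thmMain
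\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{BHS} follows the method of~\cite{ABKS}. The multicolored Regularity Lemma, an embedding lemma and the Erd\H{o}s--Simonovits stability theorem show that an extremal graph is nearly $(k-1)$-partite. A second embedding lemma and a case analysis of the colors at an atypical vertex then give the exact result. Our proof uses none of these steps. We show that, for a small $\eps=\eps(k)>0$, \emph{every} $n$-vertex graph $G$ satisfies
\[
\log_3 c(G)+\eps\, e(G)\le(1+\eps)\ex(n,K_k)+o(n^2).
\]
The term $\eps\,e(G)$ takes the place of stability. If a vertex contributes as many colorings as a vertex of the Tur\'an graph, but has substantially larger degree, then cloning it a linear number of times violates the inequality. A complete multipartite graph with $k$ or more parts always has a vertex of such large degree, and the theorem follows quickly.

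Several ingredients are borrowed. The inequality is reduced to a problem about lists of colors by revealing a few coordinates of a random coloring, so that the others become nearly independent. This device is known as pinning or correlation rounding~\cite{montanari,RT}. It is related to Tao's entropy proof of the Regularity Lemma~\cite{tao}, and Kozma and Samotij~\cite{KS} applied it to subgraph counts. The Ramsey hypothesis enters exactly as in~\cite{BHS}, and the final induction on the excess over~\eqref{eq:trivial} is that of~\cite{ABKS}. For Theorems~\ref{thm:exists} and~\ref{thm:every} we keep the strategy of~\cite{BHS}, which is based on Zykov's symmetrization~\cite{zykov}, and only streamline it.

There has been considerable progress since~\cite{BHS} appeared. Containers have replaced regularity in the monochromatic problem~\cite{HJ} and in the reduction of counting problems to lists of colors~\cite{FOU}. Balogh and Li~\cite{BL} settled the case of the rainbow triangle, for which~\cite{BHS} has an approximate result that we do not revisit. Gupta, Pehova, Powierski and Staden~\cite{GPPS} developed a general reduction to an optimization problem and solved the case $\F=Q_3$ for all $r$ and large $n$. Together with~\cite{balogh}, this removes the exceptions from Theorem~\ref{thm:every} when $n$ is large.

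\section{Results for an arbitrary pattern of $K_k$}\label{sec:general}

In this section $r\ge2$, $k\ge3$, and $\F$ is any pattern of $K_k$ with at most $r$ classes. Given $S\subseteq V(G)$, a good coloring $\chi$ of $G-S$ and a vertex $x\in S$, let $c(x,\chi)$ be the number of ways to color the edges from $x$ to $G-S$ so that the coloring remains good. Sums over colorings always range over good ones. A clique has at most one vertex in an independent set, so
\begin{equation}\label{eq:product}
c(G)=\sum_\chi\prod_{x\in S}c(x,\chi)\qquad\text{if $S$ is independent.}
\end{equation}
For any $S$ and any $x\in S$, we may replace $S$ by $|S|$ pairwise non-adjacent copies of $x$ without changing the number of vertices. Applying~\eqref{eq:product} to the new graph gives
\begin{equation}\label{eq:clone}
\sum_\chi c(x,\chi)^{|S|}\le c(G)\qquad\text{if $G$ is extremal.}
\end{equation}

A graph fails to be complete multipartite precisely when it has three vertices that span exactly one edge. The next lemma is the edge deletion lemma of~\cite{BHS}. Its proof begins with the sum of squares used in~\cite{PSY}.

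\begin{lemma}\label{lem:delete}
Let $G$ be extremal, let $vw$ be the only edge spanned by three vertices $u,v,w$, and put $H=G-\{u,v,w\}$. Then $G-vw$ is extremal. Moreover, $c(v,\psi)=c(v,\psi|_H)$ for every good coloring $\psi$ of $G-\{u,v\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:product} and~\eqref{eq:clone} with $S=\{u,v\}$,
\[
\sum_\psi\bigl(c(u,\psi)-c(v,\psi)\bigr)^2\le c(G)-2c(G)+c(G)=0 .
\]
Hence $c(v,\psi)=c(u,\psi)=c(u,\psi|_H)$, where the last equality holds because $uw\notin E(G)$. For a good coloring $\chi$ of $H$, write $u_\chi=c(u,\chi)$, and define $v_\chi$ and $w_\chi$ likewise. Exactly $w_\chi$ of the colorings $\psi$ extend $\chi$, so $c(G)=\sum_\chi u_\chi^2w_\chi$. The AM--GM inequality and~\eqref{eq:clone} with $S=\{u,v,w\}$ give
\[
3c(G)=\sum_\chi 3u_\chi^2w_\chi\le\sum_\chi\bigl(2u_\chi^3+w_\chi^3\bigr)\le 3c(G).
\]
Equality forces $u_\chi=w_\chi$ for all $\chi$, and by symmetry $u_\chi=v_\chi$. Thus $c(v,\psi)=c(v,\psi|_H)$ and $c(G-vw)=\sum_\chi u_\chi v_\chi w_\chi=c(G)$.
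\end{proof}

\restate{thm:exists}{\thmExists}

\begin{proof}
By Lemma~\ref{lem:delete}, an extremal graph with the fewest edges is complete multipartite.
\end{proof}

The test colorings in the following proof are taken from~\cite{BHS}.

\restate{thm:every}{\thmEvery}

\begin{proof}
Otherwise there are $G,u,v,w,H$ as in Lemma~\ref{lem:delete}. Color $H$ blue, and let $\psi$ be a good extension to $w$, to be chosen below. Let $\alpha$ range over the good extensions of the blue coloring of $H$ to $v$. The all-blue extension is one of them. A color is \emph{admissible} for $\alpha$ if giving it to $vw$, alongside $\psi$ and $\alpha$, creates no copy of $\F$ through $vw$. The lemma says that the average number of admissible colors is exactly one. We obtain a contradiction by choosing $\psi$ so that every $\alpha$ has an admissible color and some $\alpha$ has two.

Call a vertex $x$ of $\F$ \emph{special} if one class contains all edges that miss $x$ and at least one edge at $x$.

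\smallskip
\noindent\textbf{Case 1:} \emph{$\F$ has no special vertex.} Color the edges from $w$ to $H$ blue. Blue is admissible for every $\alpha$, and red is admissible for the all-blue $\alpha$, because in both situations $v$ would be special in any copy of $\F$ through $vw$.

\smallskip
\noindent\textbf{Case 2:} \emph{$\F$ has a special vertex.} As $\F\ne Q_3$, we have $k\ge4$. A blue $K_{k-1}$ joined in red to a further vertex has no special vertex. So we may color the edges from $w$ to $H$ red, and the all-red $\alpha$ is also a good extension.

Suppose that $K$ is a copy of $\F$ through $vw$, with special vertex $x$. Since $K-v$ has both red and blue edges, $x\ne v$. If $x=w$, then $K-x$ is blue and so is $vw$. If $x\in V(H)$, then $K-x$ is red, so it has only one vertex in $H$. These two possibilities give, respectively:
\begin{itemize}
\item[(i)] $\F=Q_k$, the edge $vw$ is blue, and $\alpha$ uses blue;
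\item[(ii)] $k=4$, the edge $vw$ is red, and $\alpha$ uses red.
\end{itemize}
If $\F\neq Q_k$, then blue is always admissible, and red is admissible for the all-blue $\alpha$. If $\F=Q_k$, then red (when $k\ge5$) or a third color (when $k=4$, so that $r\ge3$) is always admissible, and blue is admissible for the all-red $\alpha$.
\end{proof}

\section{Three colors - Auxiliary results}\label{sec:aux}

From now on $r=3$, and logarithms and entropies are taken to base $3$. We use Tur\'an's theorem in the form that a $K_{j+1}$-free graph on $m$ vertices has at most $(1-1/j)m^2/2$ edges. We also need the following facts about the entropy $\Ent$ (see~\cite[Chapter~2]{CT}). A random variable with $s$ possible values has entropy at most $\log s$, with equality if it is uniform. Entropy obeys the chain rule, and further conditioning cannot increase it. Finally, if $Y=(Y_e)$ is a random coloring of the edges of a graph, and
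\[
S(Y)=\sum_e\Ent(Y_e),\qquad D(Y)=S(Y)-\Ent(Y),
\]
then $D(Y)\ge0$, with equality if and only if the colors $Y_e$ are independent.

The following form of pinning is our substitute for the Regularity Lemma.

\begin{lemma}\label{lem:pin}
Fix $m\ge2$ and let $n$ be sufficiently large. For any random $3$-edge-coloring $X$ of an $n$-vertex graph $G$, there is an integer $a\ge0$ with the following property. Choose disjoint vertex sets $A$ and $M$ of sizes $a$ and $m$ uniformly at random, and reveal the colors of the edges that meet $A$. Let $Y$ be the coloring of $G[M]$, with its resulting conditional distribution. Then, averaging over $A$, $M$ and the revealed colors,
\[
\E\,D(Y)\le \frac{m^2}{\sqrt n}\qquad\text{and}\qquad \Ent(X)\le mn^{3/2}+\frac{\binom n2}{\binom m2}\,\E\,S(Y).
\]
\end{lemma}

\begin{proof}
Let $X_e$ be constant when the pair $e$ is not an edge, and let $X_A$ record the colors of all edges that meet $A$. Define $h_a$ as the average of $\Ent(X_e\mid X_A)$ over all $a$-sets $A$ and all pairs $e$ disjoint from $A$. Adding a random vertex to $A$ shows that $1\ge h_0\ge h_1\ge\dots\ge h_{n-2}\ge0$. Hence one of the first $\lceil\sqrt n\,\rceil$ multiples $a=0,m,2m,\dots$ satisfies $h_a-h_{a+m}\le1/\sqrt n$. Note that $a\le m\sqrt n$ and $\E\,S(Y)=\binom m2h_a$.

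Averaging the inequality $\Ent(X)\le\Ent(X_A)+\sum_{e\cap A=\emptyset}\Ent(X_e\mid X_A)$ over $A$ gives $\Ent(X)\le an+\binom n2h_a$, which implies the second assertion.

For the first, observe that every pair in $M$ other than a given pair $e\subseteq M$ meets $M\setminus e$. So, for fixed $A$ and $M$, the chain rule gives
\[
\Ent\bigl((X_e)_{e\subseteq M}\bigm| X_A\bigr)\ge\sum_{e\subseteq M}\Ent\bigl(X_e\bigm| X_{A\cup(M\setminus e)}\bigr).
\]
On averaging, $\E\,\Ent(Y)\ge\binom m2h_{a+m-2}$. Therefore $\E\,D(Y)\le\binom m2(h_a-h_{a+m})\le m^2/\sqrt n$.
\end{proof}

\section{$3$-colorings avoiding a pattern with two classes}\label{sec:main}

We now turn to the main theorem.

\restate{thm:main}{\thmMain}

Throughout this section,
\[
q=\frac{k-2}{k-1},\qquad \eps=\frac1{25k^2},\qquad t(n)=\ex(n,K_k)=\frac{qn^2}{2}+O(1).
\]
Error terms depend only on $n$ and $\F$. The theorem is the combination of two lemmas.

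\begin{lemma}\label{lem:bound}
If $\F$ is as in Theorem~\ref{thm:main}, then every $n$-vertex graph $G$ satisfies
\begin{equation}\label{eq:key}
\log c(G)+\eps\,e(G)\le(1+\eps)\frac{qn^2}{2}+o(n^2).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:exact}
Let $\F$ be a pattern of $K_k$ with at most three classes for which~\eqref{eq:key} holds. Then $T_{k-1}(n)$ is the only extremal graph on $n$ vertices for all sufficiently large $n$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:bound}}

Suppose that each edge $e$ of a graph $B$ has a nonempty list $L_e\subseteq\{1,2,3\}$. The lists are \emph{good} if every coloring chosen from them is good. The \emph{weight} of $e$ is $\log|L_e|+\eps$, and $e$ is \emph{full} if $|L_e|=3$. We first prove the analogue of~\eqref{eq:key} for lists, by Tur\'an's original induction.

\begin{claim}\label{cl:lists}
A graph $B$ on $m$ vertices with good lists has total weight at most $(1+\eps)qm^2/2$.
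\end{claim}

\begin{proof}
For each color $\sigma$, let $B_\sigma$ consist of the edges $e$ with $\sigma\in L_e$ and $|L_e|\ge2$. Then $B_\sigma$ is $K_k$-free. Indeed, we could color a $K_k$ in $B_\sigma$ from its lists without using $\sigma$, find a monochromatic $J$ in it, and recolor the remaining edges with $\sigma$, which would produce a copy of $\F$.

Assume first that no $K_{k-1}$ consists of full edges. Since $\log2<0.64$,
\[
\log|L_e|\le0.32\,\bigl|\{\sigma: e\in B_\sigma\}\bigr|+0.04\cdot\mathbf 1[e\text{ is full}].
\]
Tur\'an's theorem, applied to the three graphs $B_\sigma$ and to the graph of full edges, bounds the total weight by
\[
\Bigl(0.96\,q+0.04\,\frac{k-3}{k-2}+\eps\Bigr)\frac{m^2}2=\Bigl(q-\frac{0.04}{(k-1)(k-2)}+\eps\Bigr)\frac{m^2}{2}\le\frac{qm^2}2 .
\]

Now let $K$ be a $K_{k-1}$ of full edges. We show that each vertex $x\notin K$ sends weight at most $(1+\eps)(k-2)$ to $K$. This is clear unless $x$ is adjacent to all of $K$. In that case at least two edges from $x$ to $K$ are not full, since any color on a single edge of $K_k$ extends to a copy of $\F$. If exactly two are not full, then one of them has a list of size one, as otherwise their lists would share a color $\sigma$ and $K+x$ would lie in $B_\sigma$. So the sum of $\log|L_e|$ over these $k-1$ edges is at most
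\[
\max\{k-3+\log2,\ k-4+3\log2\}\le k-2-0.08\le k-2-\eps,
\]
and their weight is at most $(1+\eps)(k-2)$, as asserted. By induction on $m$, applied to $B-K$, the total weight is at most
\[
(1+\eps)\left(\binom{k-1}2+(k-2)(m-k+1)+\frac{q(m-k+1)^2}{2}\right)=(1+\eps)\frac{qm^2}2 . \qedhere
\]
\end{proof}

Next we pass from lists to arbitrary distributions.

\begin{claim}\label{cl:compact}
For each $m\ge2$ there is a constant $C$ such that, for every graph $B$ on $m$ vertices and every random good coloring $Y$ of $B$, with any distribution,
\[
S(Y)+\eps\,e(B)\le(1+\eps)\frac{qm^2}2+1+C\,D(Y).
\]
\end{claim}

\begin{proof}
There are finitely many graphs $B$, so we may fix one. If $D(Y)=0$, then the $Y_e$ are independent. Their supports then form good lists, and Claim~\ref{cl:lists} bounds the left-hand side by $(1+\eps)qm^2/2$. Hence the continuous function $D$ is positive on the compact set of distributions for which the left-hand side is at least $(1+\eps)qm^2/2+1$. Say $D\ge\tau>0$ on this set. The left-hand side never exceeds $m^2$, so $C=m^2/\tau$ works.
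\end{proof}

To prove~\eqref{eq:key}, fix $m$ and apply Lemma~\ref{lem:pin} to a uniformly random good coloring $X$ of $G$, so that $\Ent(X)=\log c(G)$. The coloring $Y$ of $G[M]$ is always good, and $\E\,e(G[M])=e(G)\binom m2/\binom n2$. Averaging Claim~\ref{cl:compact} with $B=G[M]$, we obtain
\[
\log c(G)+\eps\,e(G)\le mn^{3/2}+\frac{\binom n2}{\binom m2}\left((1+\eps)\frac{qm^2}2+1+\frac{Cm^2}{\sqrt n}\right).
\]
Divide by $n^2$, let $n\to\infty$, and then let $m\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:exact}}

Put $f(n)=\log c(n)-t(n)$. By~\eqref{eq:trivial}, $f(n)\ge0$.

\begin{claim}\label{cl:drop}
If $n$ is large and some extremal graph $G$ on $n$ vertices is complete multipartite with at least $k$ parts, then $f(n)\le f(n-1)-1$.
\end{claim}

\begin{proof}
Suppose not, and let $v$ lie in a smallest part of $G$. The degree of $v$ is at least $(1-1/k)n\ge(q+k^{-2})n$, and
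\[
\log\frac{c(G)}{c(G-v)}\ge\log\frac{c(n)}{c(n-1)}\ge t(n)-t(n-1)-1=qn-O(1).
\]
Set $\lambda=\eps/k^2$, and form $G'$ by adding $s=\lfloor\lambda n\rfloor$ new vertices to the part of $v$. The mean of $c(v,\chi)$ over the good colorings $\chi$ of $G-v$ is $c(G)/c(G-v)$. So~\eqref{eq:product} and convexity give
\[
c(G')=\sum_\chi c(v,\chi)^{s+1}\ge c(G)\left(\frac{c(G)}{c(G-v)}\right)^{s}.
\]
Since $e(G)\ge\log c(G)\ge t(n)$, it follows that
\[
\log c(G')\ge(1+2\lambda)\frac{qn^2}2-O(n),\qquad
e(G')\ge(1+2\lambda)\frac{qn^2}2+\frac{\lambda n^2}{k^2}-O(n).
\]
On the other hand, $G'$ has at most $(1+\lambda)n$ vertices, and~\eqref{eq:key} yields
\[
(1+\eps)(1+2\lambda)\frac{qn^2}2+\lambda^2n^2\le(1+\eps)(1+\lambda)^2\frac{qn^2}2+o(n^2).
\]
This is false for large $n$, because $(1+\eps)q<2$.
\end{proof}

A complete multipartite graph $G$ with fewer than $k$ parts has $3^{e(G)}$ good colorings. If it is extremal, then $G=T_{k-1}(n)$ and $f(n)=0$. Theorem~\ref{thm:exists} and Claim~\ref{cl:drop} therefore give $f(n)\le\max\{0,f(n-1)-1\}$ for all large $n$, so $f$ is eventually zero. From then on the conclusion of Claim~\ref{cl:drop} is impossible, and $T_{k-1}(n)$ is the only complete multipartite extremal graph.

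Suppose that there is another extremal graph. By Lemma~\ref{lem:delete} we can delete its edges one at a time, preserving extremality, until it is complete multipartite. Just before the last deletion we have an extremal graph $T_{k-1}(n)+vw$. It contains $p=\lfloor n/(k-1)\rfloor$ copies of $K_k$ that pairwise share only $v$ and $w$. In a uniformly random $3$-coloring, given the color of $vw$, these cliques are copies of $\F$ independently, each with probability at least $3^{-\binom k2}$. Hence, for large $n$,
\[
c\bigl(T_{k-1}(n)+vw\bigr)\le3^{t(n)+1}\Bigl(1-3^{-\binom k2}\Bigr)^{p}<3^{t(n)},
\]
contrary to~\eqref{eq:trivial}. This proves Lemma~\ref{lem:exact}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The hypothesis on $\F$ was needed only to see that the graphs $B_\sigma$ are $K_k$-free. This is immediate for the monochromatic pattern, so the same argument proves the three-color theorem of~\cite{ABKS}. Because Claim~\ref{cl:compact} uses compactness, the proof as written gives no explicit threshold for $n$.
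\end{remark}

\begin{thebibliography}{99}

\bibitem{ABKS} N. Alon, J. Balogh, P. Keevash and B. Sudakov, \emph{The number of edge colorings with no monochromatic cliques}, J. London Math. Soc. (2) \textbf{70} (2004), 273--288.

\bibitem{balogh} J. Balogh, \emph{A remark on the number of edge colorings of graphs}, European J. Combin. \textbf{27} (2006), 565--573.

\bibitem{BL} J. Balogh and L. Li, \emph{The typical structure of Gallai colorings and their extremal graphs}, SIAM J. Discrete Math. \textbf{33} (2019), 2416--2443.

\bibitem{BHS} F. S. Benevides, C. Hoppen and R. M. Sampaio, \emph{Edge-colorings of graphs avoiding complete graphs with a prescribed coloring}, Discrete Math. \textbf{340} (2017), 2143--2160; arXiv:1605.08013.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{erdos} P. Erd\H{o}s, \emph{Some new applications of probability methods to combinatorial analysis and graph theory}, Congr. Numer. \textbf{10} (1974), 39--51.

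\bibitem{FOU} V. Falgas-Ravry, K. O'Connell and A. Uzzell, \emph{Multicolour containers, extremal entropy and counting}, Random Structures Algorithms \textbf{54} (2019), 676--720.

\bibitem{GPPS} P. Gupta, Y. Pehova, E. Powierski and K. Staden, \emph{A framework for the generalised Erd\H{o}s--Rothschild problem and a resolution of the dichromatic triangle case}, arXiv:2502.12291.

\bibitem{HJ} H. H\`an and A. Jim\'enez, \emph{Improved bound on the maximum number of clique-free colorings with two and three colors}, SIAM J. Discrete Math. \textbf{32} (2018), 1364--1368.

\bibitem{HL} C. Hoppen and H. Lefmann, \emph{Edge-colorings avoiding a fixed matching with a prescribed color pattern}, European J. Combin. \textbf{47} (2015), 75--94.

\bibitem{KS} G. Kozma and W. Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698.

\bibitem{montanari} A. Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. \textbf{19} (2008), 385--403.

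\bibitem{PSY} O. Pikhurko, K. Staden and Z. B. Yilma, \emph{The Erd\H{o}s--Rothschild problem on edge-colourings with forbidden monochromatic cliques}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 341--356.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 373--387.

\bibitem{tao} T. Tao, \emph{Szemer\'edi's regularity lemma revisited}, Contrib. Discrete Math. \textbf{1} (2006), 8--28.

\bibitem{turan} P. Tur\'an, \emph{On an extremal problem in graph theory} (in Hungarian), Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\bibitem{yuster} R. Yuster, \emph{The number of edge colorings with no monochromatic triangle}, J. Graph Theory \textbf{21} (1996), 441--452.

\bibitem{zykov} A. A. Zykov, \emph{On some properties of linear complexes} (in Russian), Mat. Sbornik N.S. \textbf{24} (1949), 163--188.

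\end{thebibliography}

\end{document}
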